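\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, fullpage}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{remark}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\RHom}{R\mathscr{H}\!\mathit{om}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\title{Relativization of kernels by iterated cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\to T$ and $Y\to T$ be morphisms of schemes over a base $S$. A theorem of Lieblich and Olsson gives conditions under which a complex on $X\times_SY$ is, in a unique way, the pushforward of a complex on $X\times_TY$. We give a short proof in which cosimplicial descent and the gluing lemma are replaced by adjunction and an induction using the octahedral axiom. The proof also removes the perfectness and separatedness hypotheses.
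\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ and $Y$ be varieties fibered over a common scheme $T$, and let $P$ be the kernel of a derived equivalence between them. To restrict the equivalence to the fibers, one wants $P$ to be the pushforward of a complex on $X\times_TY$. Questions of this kind occur already in Toda's study of canonical divisors \cite{Toda}.

Lifting a complex along an affine morphism is delicate, and there are obstructions even for a field extension \cite[Theorem C]{RV}. In the $\infty$-categorical setting, Ben-Zvi, Francis, and Nadler identify kernels on the fiber product with functors linear over $T$ \cite[4.7]{BZFN}. Lieblich and Olsson \cite[1.1]{LO} found a criterion that can be tested in the ordinary derived category. This note gives a short proof of their criterion.

Fix a flat morphism of schemes $T\to S$ and two morphisms of $S$-schemes
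$$
f:X\to T,\qquad g:Y\to T.
$$
Write $\epsilon:X\times_TY\to X\times_SY$ for the inclusion. The projection $\pr_{13}:X\times_ST\times_SY\to X\times_SY$ has two sections,
$$
\delta_0(x,y)=(x,f(x),y),\qquad \delta_1(x,y)=(x,g(y),y).
$$
Throughout, $D(-)$ is the unbounded derived category of $\sO$-modules, and pullbacks, pushforwards, and tensor products are derived.

A \emph{lift} of a complex $P$ along $\epsilon$ is a pair $(P_0,\lambda)$, where $P_0$ is a complex on the source of $\epsilon$ and $\lambda:\epsilon_*P_0\to P$ is an isomorphism. An isomorphism of lifts is an isomorphism $h:P_0\to P_0'$ with $\lambda'\circ\epsilon_*h=\lambda$. Since $\delta_0\epsilon=\delta_1\epsilon$, every lift determines an isomorphism
$$
\varphi_\lambda:\delta_{0*}P\simeq\delta_{0*}\epsilon_*P_0=\delta_{1*}\epsilon_*P_0\simeq\delta_{1*}P,
$$
and $\pr_{13*}\varphi_\lambda$ is the identity of $P$.

\begin{thm}\label{T:main}
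Suppose that $f$ or $g$ is flat. Let $P\in D(X\times_SY)$ satisfy
$$
\pr_{1*}\RHom(P,P)\in D^{\geq0}(X),
$$
and let $\varphi:\delta_{0*}P\to\delta_{1*}P$ be an isomorphism with $\pr_{13*}\varphi=\id_P$. Then $P$ has a lift $(P_0,\lambda)$ along $\epsilon$, this lift is unique up to unique isomorphism, and $\varphi_\lambda=\varphi$. If $P$ is bounded, or has quasi-coherent cohomology sheaves, then the same holds for $P_0$.
\end{thm}

\begin{remark}
(i) The theorem of Lieblich and Olsson is the case in which $f$ and $g$ are separated and $P\in D^b_{\mathrm{qcoh}}(X\times_SY)$ is perfect.

(ii) They apply it to the canonical and Albanese fibrations of derived equivalent varieties \cite[\S\S3--4]{LO}. The work in those applications lies in constructing $\varphi$, and we do not revisit it.
\end{remark}

\begin{pg}[The method]
The proof in \cite{LO} uses the bar resolution to describe complexes on $X\times_TY$ as complexes on the cosimplicial scheme $X\times_ST^{\times\bullet}\times_SY$. It then spreads $(P,\varphi)$ over all the levels, shows that negative Ext groups vanish on each level, and appeals to a cosimplicial version \cite{Olsson} of the gluing lemma of Beilinson, Bernstein, and Deligne \cite[3.2.4]{BBD}.

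Here $P_0$ is built directly, by correcting the first guess $\epsilon^*P$. Suppose for the moment that the graph of $f$ is closed in $X\times_ST$, and let $I$ be the derived pullback of its ideal along $\id_X\times g$. The existence of $\varphi$ forces a splitting
$$
\epsilon_*\epsilon^*P\simeq P\oplus(I\otimes P)[1].
$$
Taking one cone on $X\times_TY$ trades the unwanted summand for $(I^{\otimes2}\otimes P)[3]$, a second cone trades this for $(I^{\otimes3}\otimes P)[5]$, and so on. In the limit only $P$ is left. The same cones show that the lift is unique.
\end{pg}

\begin{pg}[Related ideas]
Attaching cones and passing to a homotopy colimit is a standard device \cite{BN}. The use of vanishing negative Ext groups to keep an inductive construction going is familiar from \cite{BBD} and from the work of Rickard \cite{Rickard} and Keller \cite{Keller} on tilting complexes. The vanishing of multiplication by an ideal, which is condition (b) of \ref{T:lift} below, was put forward as a criterion for lifting to a smooth closed subscheme in an earlier preprint of Lieblich and Olsson \cite[3.2]{LO20}. We have not been able to compare the argument given there with the present one. No result of \cite{LO20}, \cite{LO}, or \cite{Olsson} is used below.
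\end{pg}

\begin{pg}
Section \ref{S:closed} proves a lifting criterion for closed immersions. Section \ref{S:kernels} shows that $\varphi$ supplies the two hypotheses of this criterion, and deduces \ref{T:main}.
\end{pg}

\subsection{Conventions}\label{conventions}
We use the following standard facts, valid for unbounded complexes on any ringed space \cite[Chapters 2--3]{Lipman}. For a morphism $a$ the functor $a^*$ is left adjoint to $a_*$, compatibly with composition, and $\RHom(K,a_*L)\simeq a_*\RHom(a^*K,L)$. The functor $-\otimes K$ is left adjoint to $\RHom(K,-)$. Pullback commutes with tensor product, and both preserve $D^{\leq0}$. If $a$ is an open immersion then $a^*a_*\simeq\id$, and $a_*$ is fully faithful. If $a$ is a closed immersion then $a_*$ is extension by zero, so it detects isomorphisms and commutes with cohomology sheaves and with direct limits of sheaves.

The \emph{homotopy colimit} \cite{BN} of a sequence of maps $t_n:Q_n\to Q_{n+1}$ is the cone $Q$ of $\id-t:\bigoplus Q_n\to\bigoplus Q_n$. It receives compatible maps from the $Q_n$. The long exact sequences of the cone give $\sH^i(Q)=\varinjlim\sH^i(Q_n)$ and, for every complex $K$, an exact sequence
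\begin{equation}\label{E:milnor}
0\to{\varprojlim}^1\Hom(Q_n[1],K)\to\Hom(Q,K)\to\varprojlim\Hom(Q_n,K)\to0.
\end{equation}

\section{Complexes on closed subschemes}\label{S:closed}

\begin{pg}\label{P:square}
Consider a cartesian square of schemes
\begin{equation}\label{E:square}
\vcenter{\xymatrix{
V\ar[r]^-{\epsilon}\ar[d]& Z\ar[d]^-{q}\\
X\ar[r]^-{\gamma}& W.}}
\end{equation}
In this section $\gamma$ is a closed immersion with ideal $J\subset\sO_W$, and $\gamma$ and $q$ are Tor-independent. The latter means that $q^*\gamma_*\sO_X$ is concentrated in degree $0$, and so equals $\epsilon_*\sO_V$.

We then have a distinguished triangle $q^*J\to\sO_Z\to\epsilon_*\sO_V\to q^*J[1]$. Tensoring it with $K\in D(Z)$ gives a distinguished triangle
\begin{equation}\label{E:triangle}
q^*J\otimes K\xrightarrow{\ \mu_K\ }K\xrightarrow{\ \eta_K\ }\epsilon_*\epsilon^*K\longrightarrow(q^*J\otimes K)[1],
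\end{equation}
in which $\eta_K$ is the unit of adjunction. Indeed, if $K$ is represented by a K-flat complex, then both $K\to\epsilon_*\sO_V\otimes K$ and the unit are represented by the quotient map $K\to K/JK$.
\end{pg}

\begin{thm}\label{T:lift}
Let $P\in D(Z)$ be a complex such that
\begin{enumerate}
\item[(a)] $\Hom(q^*M\otimes P,P)=0$ for all $M\in D^{\leq-1}(W)$, and
\item[(b)] the map $\mu_P:q^*J\otimes P\to P$ is zero.
\end{enumerate}
Then $P$ has a lift $(P_0,\lambda)$ along $\epsilon$, unique up to unique isomorphism. If $P$ is bounded, or has quasi-coherent cohomology sheaves, then the same holds for $P_0$.
\end{thm}

We prove this in the next three paragraphs.

\begin{pg}[The cones]\label{P:cones}
For $n\geq1$ put
$$
N_n:=(q^*J^{\otimes n}\otimes P)[2n-1].
$$
Since $J^{\otimes n}\in D^{\leq0}(W)$, hypothesis (a) gives
\begin{equation}\label{E:vanishing}
\Hom(N_n[i],P)=0\quad\text{for } i\geq2-2n.
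\end{equation}
We construct complexes $Q_n\in D(V)$, decompositions
$$
\epsilon_*Q_n\simeq P\oplus N_n,
$$
and distinguished triangles
\begin{equation}\label{E:cone}
\epsilon^*N_n\longrightarrow Q_n\xrightarrow{\ t_n\ }Q_{n+1}\longrightarrow\epsilon^*N_n[1].
\end{equation}
Writing $u_n:P\to\epsilon_*Q_n$ and $\rho_n:\epsilon_*Q_n\to P$ for the inclusion and projection of the first summand, we will have
\begin{equation}\label{E:transition}
\epsilon_*t_n=u_{n+1}\circ\rho_n.
\end{equation}

Take $Q_1:=\epsilon^*P$. By (b) the triangle \eqref{E:triangle} for $K=P$ splits. This gives the first decomposition, with $u_1=\eta_P$.

Suppose that $Q_n$ and its decomposition are given. Let $s:\epsilon^*N_n\to Q_n$ be adjoint to the inclusion of the summand $N_n$, and complete $s$ to a triangle \eqref{E:cone}. The inclusion of $N_n$ is the composition
$$
N_n\xrightarrow{\ \eta_{N_n}\ }\epsilon_*\epsilon^*N_n\xrightarrow{\ \epsilon_*s\ }\epsilon_*Q_n.
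$$
By \eqref{E:triangle} the first arrow has cone $(q^*J\otimes N_n)[1]\simeq N_{n+1}[-1]$. The composition has cone $P$, via $\rho_n$, and the second arrow has cone $\epsilon_*Q_{n+1}$, via $\epsilon_*t_n$. The octahedral axiom therefore provides a distinguished triangle
$$
N_{n+1}[-1]\longrightarrow P\xrightarrow{\ u_{n+1}\ }\epsilon_*Q_{n+1}\longrightarrow N_{n+1}
$$
in which $u_{n+1}$ satisfies \eqref{E:transition}. The first arrow of this triangle is zero by \eqref{E:vanishing}. So the triangle splits, which gives the next decomposition.
\end{pg}

\begin{pg}[Existence]
Let $P_0$ be the homotopy colimit of the $Q_n$, and let $u$ be the composition
$$
P\xrightarrow{\ \eta_P\ }\epsilon_*Q_1\longrightarrow\epsilon_*P_0.
$$
For each $i$ we have
$$
\sH^i(\epsilon_*P_0)=\varinjlim\sH^i(\epsilon_*Q_n)=\varinjlim\big(\sH^i(P)\oplus\sH^i(N_n)\big).
$$
By \eqref{E:transition} the transition maps are the identity on the first summand and zero on the second. Hence $u$ is an isomorphism, and with $\lambda:=u^{-1}$ we obtain a lift. The last sentence of the theorem holds because $\epsilon_*\sH^i(P_0)\simeq\sH^i(P)$, so that $\sH^i(P_0)$ is the underived pullback of $\sH^i(P)$.
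\end{pg}

\begin{pg}[Uniqueness]
Let $(P_0',\lambda')$ be any lift. For $n\geq1$ and $i\geq0$, adjunction and \eqref{E:vanishing} give
$$
\Hom(\epsilon^*N_n[i],P_0')\simeq\Hom(N_n[i],P)=0.
$$
By \eqref{E:cone}, all transition maps in the inverse system $\{\Hom(Q_n[i],P_0')\}_n$ are therefore bijective when $i\geq0$. It follows from \eqref{E:milnor} that the map
$$
\Hom(P_0,P_0')\to\Hom(Q_1,P_0')=\Hom(P,\epsilon_*P_0'),\qquad h\mapsto\epsilon_*h\circ u,
$$
is bijective. Thus exactly one $h$ is sent to $(\lambda')^{-1}$, that is, satisfies $\lambda'\circ\epsilon_*h=\lambda$. This $h$ is an isomorphism because $\epsilon_*h$ is. Theorem \ref{T:lift} is proved. \qed
\end{pg}

\begin{remark}
For bounded $P$ finitely many cones suffice. If the cohomology of $P$ lies in degrees $[a,b]$, then $N_n\in D^{\leq b+1-2n}(Z)$. Hence $P_0\simeq\tau_{\geq a}Q_n$ as soon as $2n>b-a+1$.
\end{remark}

\section{Relativization of kernels}\label{S:kernels}

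\subsection{Two Tor-independent squares}
The triangle \eqref{E:triangle} will be used for two different base changes of the graph of $f$. The following remark applies to both.

\begin{lem}\label{L:tor}
Let $X\to W\to B$ be morphisms of schemes, with $X$ and $W$ flat over $B$. For every $B$-scheme $B'$, the morphisms $X\to W$ and $W\times_BB'\to W$ are Tor-independent.
\end{lem}
\begin{proof}
We may assume that $X$, $W$, $B$, $B'$ are affine, with rings $A$, $C$, $R$, $R'$. By flatness,
$$
A\otimes^{\mathbf L}_C(C\otimes_RR')\simeq A\otimes^{\mathbf L}_C(C\otimes^{\mathbf L}_RR')\simeq A\otimes^{\mathbf L}_RR',
$$
and the last complex is concentrated in degree $0$.
\end{proof}

\begin{pg}\label{P:data}
In the situation of \ref{T:main}, set
$$
W=X\times_ST,\quad Z=X\times_SY,\quad\gamma=(\id_X,f),\quad q=\id_X\times g,\quad p=\pr_1:Z\to X.
$$
The fiber product $V$ in \eqref{E:square} is then $X\times_TY$, and the following holds.
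\begin{enumerate}
\item[$(*)$] $W$ is a flat $X$-scheme with a section $\gamma$, and $q$ is a morphism of $X$-schemes which is Tor-independent of $\gamma$.
\end{enumerate}
Only the Tor-independence needs comment. If $g$ is flat then so is $q$. If $f$ is flat then $X$ is flat over $S$, so $W$ is flat over $T$, and \ref{L:tor} applies with $B=T$ and $B'=Y$.

Put $E=W\times_XZ$, with projections $r:E\to W$ and $\pi:E\to Z$. Then $E=X\times_ST\times_SY$ and $\pi=\pr_{13}$, and
$$
\delta_0=(\gamma p,\id_Z),\qquad\delta_1=(q,\id_Z).
$$
With these formulas the statement of \ref{T:main} makes sense for any data satisfying $(*)$, and we prove it in that generality. So from now on $P\in D(Z)$ satisfies $p_*\RHom(P,P)\in D^{\geq0}(X)$, and $\varphi:\delta_{0*}P\to\delta_{1*}P$ is an isomorphism with $\pi_*\varphi=\id_P$.

The second square we need is
\begin{equation}\label{E:second}
\vcenter{\xymatrix{
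Z\ar[r]^-{\delta_0}\ar[d]_-{p}& E\ar[d]^-{r}\\
X\ar[r]^-{\gamma}& W.}}
\end{equation}
It is cartesian, and it is Tor-independent by \ref{L:tor} with $B=X$ and $B'=Z$.
\end{pg}

\begin{lem}\label{L:key}
Suppose that $\gamma$ is a closed immersion, with ideal $J$.
\begin{enumerate}
\item[(i)] We have $\Hom(q^*M\otimes P,P)=0$ for all $M\in D^{\leq-1}(W)$.
\item[(ii)] The following sequence is exact:
$$
0\longrightarrow\Hom(\delta_{0*}P,\delta_{1*}P)\xrightarrow{\ \pi_*\ }\Hom(P,P)\xrightarrow{\ -\circ\mu_P\ }\Hom(q^*J\otimes P,P).
$$
\end{enumerate}
\end{lem}
\begin{proof}
(i) The complex $L=r^*M\otimes\pi^*P$ has $\delta_1^*L\simeq q^*M\otimes P$ and $\delta_0^*L\simeq p^*\gamma^*M\otimes P$. Using adjunction, and $\varphi$ in the second step, we get
\begin{align*}
\Hom(q^*M\otimes P,P)&\simeq\Hom(L,\delta_{1*}P)\simeq\Hom(L,\delta_{0*}P)\\
&\simeq\Hom(p^*\gamma^*M\otimes P,P)\simeq\Hom(\gamma^*M,p_*\RHom(P,P)).
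\end{align*}
The last group vanishes because $\gamma^*M\in D^{\leq-1}(X)$ and $p_*\RHom(P,P)\in D^{\geq0}(X)$.

(ii) Since $\delta_0^*\pi^*P=P$, the triangle \eqref{E:triangle} for the square \eqref{E:second} and the complex $\pi^*P$ reads
$$
r^*J\otimes\pi^*P\xrightarrow{\ \mu\ }\pi^*P\xrightarrow{\ \eta\ }\delta_{0*}P\longrightarrow(r^*J\otimes\pi^*P)[1].
$$
We have $\delta_1^*\mu=\mu_P$, because $r\delta_1=q$. Applying $\Hom(-,\delta_{1*}P)$ and the adjunction for $\delta_1$ thus gives an exact sequence
\begin{multline*}
\Hom(q^*(J[1])\otimes P,P)\longrightarrow\Hom(\delta_{0*}P,\delta_{1*}P)\\
\xrightarrow{\ \theta\ }\Hom(P,P)\xrightarrow{\ -\circ\mu_P\ }\Hom(q^*J\otimes P,P),
\end{multline*}
whose first term is zero by (i).

It remains to identify $\theta$. For $i=0,1$, the adjunction for $\delta_i$ gives a bijection
$$
\beta_i:\Hom(\pi^*P,\delta_{i*}P)\to\Hom(P,P),
$$
and by definition $\beta_0(\eta)=\id_P$ and $\theta(\psi)=\beta_1(\psi\circ\eta)$. Adjunctions compose and $\pi\delta_i=\id_Z$, so $\beta_i$ is also the bijection onto $\Hom(P,\pi_*\delta_{i*}P)$ given by the adjunction for $\pi$. By the naturality of that adjunction, $\theta(\psi)=\pi_*\psi\circ\beta_0(\eta)=\pi_*\psi$.
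\end{proof}

\subsection{Proof of \ref{T:main}}
We first treat the case in which $\gamma$ is a closed immersion. This case includes every $T$ that is separated over $S$.

\begin{pg}\label{P:closedcase}
Condition (a) of \ref{T:lift} is \ref{L:key} (i). Condition (b) follows from \ref{L:key} (ii), since
$$
\mu_P=(\pi_*\varphi)\circ\mu_P=0.
$$
So $P$ has a lift $(P_0,\lambda)$, unique up to unique isomorphism, and $P_0$ inherits boundedness and quasi-coherence from $P$. Finally $\pi_*\varphi_\lambda=\id_P=\pi_*\varphi$, so the injectivity in \ref{L:key} (ii) gives $\varphi_\lambda=\varphi$.
\end{pg}

\begin{pg}
In general the section $\gamma$ is an immersion, so it is a closed immersion into some open subscheme $W'\subset W$. Let $j:Z'\to Z$ and $e:U\to E$ be the inclusions of $q^{-1}(W')$ and $r^{-1}(W')$, and put $P'=j^*P$. Since $\delta_0$ factors through $U$, the complex $\delta_{1*}P\simeq\delta_{0*}P$ lies in the essential image of $e_*$. As $\delta_1^{-1}(U)=Z'$, it follows that
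$$
\delta_{1*}P\simeq e_*e^*\delta_{1*}P\simeq\delta_{1*}j_*P'.
$$
Applying $\pi_*$ shows that $P$ lies in the essential image of $j_*$, so the unit identifies $P$ with $j_*P'$.

Now replace $W$ and $Z$ by $W'$ and $Z'$, and mark the resulting objects with primes. Condition $(*)$ still holds, $V$ is unchanged, and
$$
p'_*\RHom(P',P')\simeq p_*\RHom(P,j_*P')\simeq p_*\RHom(P,P)\in D^{\geq0}(X).
$$
If $k:E'\to E$ is the open immersion, then $\delta_{i*}P=k_*\delta'_{i*}P'$. The functors $k_*$ and $j_*$ are fully faithful. Hence $\varphi=k_*\varphi'$ for a unique isomorphism $\varphi'$, and $\pi'_*\varphi'=\id_{P'}$ because $j_*\pi'_*\varphi'=\pi_*\varphi$. Likewise the rule $\lambda=j_*\lambda'$ identifies the lifts of $P'$ with those of $P$, compatibly with isomorphisms of lifts, and $\varphi_\lambda=k_*\varphi_{\lambda'}$. The theorem for $(P,\varphi)$ therefore follows from \ref{P:closedcase} applied to $(P',\varphi')$. \qed
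\end{pg}

\end{document}
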